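\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{maintheorem}[subsubsection]{Main Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\def\AA{\mathbb{A}} \def\BB{\mathbb{B}} \def\CC{\mathbb{C}}
\def\FF{\mathbb{F}} \def\LL{\mathbb{L}} \def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}} \def\TT{\mathbb{T}} \def\ZZ{\mathbb{Z}}
\def\calE{\mathcal{E}} \def\calF{\mathcal{F}} \def\calG{\mathcal{G}}
\def\calH{\mathcal{H}} \def\calK{\mathcal{K}} \def\calL{\mathcal{L}}
\def\calO{\mathcal{O}} \def\calP{\mathcal{P}} \def\calV{\mathcal{V}}
\def\bI{\mathbf{I}} \def\bP{\mathbf{P}} \def\bQ{\mathbf{Q}}
\def\bH{\mathbf{H}} \def\bR{\mathbf{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hatG}{\widehat{G}}
\newcommand{\hatg}{\widehat{\mathfrak{g}}}
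\newcommand{\tilY}{\widetilde{Y}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Ql}{\QQ_\ell}
\newcommand{\Qlbar}{\overline{\QQ}_\ell}
\newcommand{\Z}{\ZZ[1/2\ell N]}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\GQ}{\Gal(\Qbar/\QQ)}
\newcommand{\Bun}{\textup{Bun}} \newcommand{\Hk}{\textup{Hk}}
\newcommand{\Gr}{\textup{Gr}} \newcommand{\Fl}{\textup{Fl}}
\newcommand{\IC}{\textup{IC}} \newcommand{\Rep}{\textup{Rep}}
\newcommand{\Aut}{\textup{Aut}} \newcommand{\Spec}{\textup{Spec}\,}
\newcommand{\Lie}{\textup{Lie}\,} \newcommand{\Tr}{\textup{Tr}}
\newcommand{\GL}{\textup{GL}} \newcommand{\SL}{\textup{SL}}
\newcommand{\PGL}{\textup{PGL}} \newcommand{\Ad}{\textup{Ad}}
\newcommand{\ad}{\textup{ad}} \newcommand{\id}{\textup{id}}
\newcommand{\flip}{\textup{flip}} \newcommand{\upH}{\textup{H}}
\newcommand{\Vq}{V^{\textup{qm}}}
\newcommand{\hl}{\overleftarrow{h}} \newcommand{\hr}{\overrightarrow{h}}

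\title[Exceptional motives from a double covering]{Motives with exceptional Galois groups\\ from a double covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D24, 11F80, 20G41}
\keywords{exceptional groups, motives, Hecke eigensheaves}

\begin{document}

\begin{abstract}
We give a short proof of Yun's theorem that the adjoint groups of type $E_7$, $E_8$ and $G_2$ are the $\ell$-adic monodromy groups of families of motives over $\PP^1-\{0,1,\infty\}$. We keep Yun's moduli stack but use a different automorphic sheaf, which has rank one and is defined over $\QQ$. Its cleanness reduces to a calculation in $\SL_2$, and the local monodromy of its eigenvalue is read off from Frobenius traces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Serre's question}
Serre asked in \cite[Section 8.8]{Serre} whether $G_2$ and $E_8$ occur as Galois groups of motives over number fields. In its $\ell$-adic form the question was settled by Dettweiler and Reiter \cite{DR} for $G_2$, and by Yun \cite{Yun} for $E_7$, $E_8$ and $G_2$ at once. In this paper we reprove the Main Theorem of \cite{Yun} with much less machinery. No statement of \cite{Yun} is used in the proof.

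\subsubsection{Motivic representations}\label{sss:conv}
We take over the terminology of \cite[Sections 1.1 and 3.3]{Yun}. Thus a homomorphism $\GQ\to\hatG(\Ql)$ is {\em motivic} if some faithful representation of $\hatG$ turns it into the $\ell$-adic realization of a pure motive over $\QQ$ with rational coefficients. In that paper the Standard Conjectures are granted, so that pure motives form an abelian category with exact realizations and with objects $h^i(-)$. We use the word ``motive'' under the same convention; one may instead use Andr\'e's category \cite{Andre}, which needs no hypothesis. The convention serves only to call the right side of \eqref{motive} below the realization of a motive. The isomorphism \eqref{motive}, and everything else we prove, is unconditional.

\subsection{Main result}
Write $X=\PP^1-\{0,1,\infty\}$. Let $\hatG$ be a split adjoint group of type $E_7$, $E_8$ or $G_2$. Let $\Vq$ be its adjoint representation in the first two cases and its $7$-dimensional representation in the last; it is faithful. Put $d=34$, $58$ or $6$ respectively.

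\begin{maintheorem}\label{th:main}
For every prime $\ell$ there are an integer $N\geq1$ and a continuous homomorphism
\[
\rho:\pi_1(X_{\Z})\to\hatG(\Ql)
\]
with the following properties.
\begin{enumerate}
\item The image of $\pi_1(X_k)$ is Zariski dense for every geometric point $\Spec k\to\Spec\Z$.
\item For every $x\in X(\QQ)$, the specialization $\rho_x:\GQ\to\hatG(\Ql)$ is motivic. More precisely, there is a $\mu_2$-equivariant morphism $D'\to\Ybar$ of smooth projective $\QQ$-schemes such that, with $\GQ$ acting on $\Vq$ through $\rho_x$,
\begin{equation}\label{motive}
\Vq\cong\ker\left(\upH^d(\Ybar_{\Qbar},\Ql)\to\upH^d(D'_{\Qbar},\Ql)\right)^-(d/2).
\end{equation}
The superscript denotes the sign eigenspace of $\mu_2$.
\item There is an infinite sequence $x_1,x_2,\ldots$ in $X(\QQ)$ for which the $\rho_{x_i}$ have Zariski dense image and are pairwise non-isomorphic.
\end{enumerate}
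\end{maintheorem}

This contains \cite[Main Theorem 1.2.1]{Yun}, where for $E_7$ the motives are obtained after adjoining $\sqrt{-1}$ to the base field and to the coefficients.

\subsubsection{Earlier work}
Yun's construction follows the method of Heinloth, Ng\^o and Yun \cite{HNY}. It is surveyed in \cite{YunCDM} and \cite{YunAWS}, and it was extended by Patrikis \cite{Pa}. Guralnick and Malle \cite{GM} proved the rigidity of the associated triple of conjugacy classes in $E_8$. F{\ae}rgeman \cite{Fa} deduces the motivic nature of rigid local systems from results on the tamely ramified geometric Langlands correspondence. For the other exceptional groups we refer to Kr\"amer, Litt and Maculan \cite{KLM}, who treat $E_6$.

\subsection{The case of type $A_1$}
Our local system is not Yun's: it is unipotent at all three punctures. The difference is already visible for $\SL_2$, which we mention only for orientation. In that case \cite[Section 1.3]{Yun} arrives at the curves $y^4=(\lambda x-1)/\lambda x(x-1)$ and uses the part of $\upH^1$ on which $\mu_4$ acts faithfully. Our sheaf corresponds to the remaining part, which comes from the intermediate double covering and gives the Legendre family.

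\subsection{The general construction}
Let $G$ be the simply-connected group dual to $\hatG$, with maximal torus $T$.

\noindent{\bf Step I.} We describe Yun's moduli stack $\Bun$ of $G$-bundles with level structures by means of a Chevalley involution. It then has an evident open point, with automorphism group $T[2]$. The half sum of the positive roots is a character of this group, and gives a rank one sheaf $\calF$. This takes the place of the metaplectic covering, the nonabelian $2$-group and the two descent arguments of \cite{Yun}.

\noindent{\bf Step II.} The affine simple roots define $\PP^1$-fibrations of $\Bun$. Since the dual Coxeter number is even, $\calF$ has no cohomology along their fibers. A complex with this property vanishes as soon as it vanishes at the open point (Lemma \ref{l:support}). Both cleanness and the Hecke property follow. We need no description of the other points of $\Bun$ and no affineness result.

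\noindent{\bf Step III.} In characteristic $p$, the trace function of $\calF$ is a Steinberg vector at $1$, and purity forces the monodromy there to be regular unipotent. Regular monodromy at $\infty$ would contradict a classical theorem of Casselman on unitary representations. These arguments take the place of the Wakimoto filtrations, the weight bounds of G\"ortz and Haines, and the theorems of Lusztig and Bezrukavnikov on two-sided cells in \cite[Section 4.2]{Yun}.

\subsubsection{Sources of the ideas}
The following come from \cite{Yun} and \cite{HNY}: the stack with its open point, the plan of applying Hecke operators to a clean sheaf, the use of nearby cycles, the description of the motives, and the appeal to Dynkin's classification through one regular and one non-regular unipotent element. The $\PP^1$-fibrations appear in \cite[Section 4.2]{Yun}, after cleanness has been proved by other means. Our condition on the character of $T[2]$ is an affine version of the parity condition for real groups, in the geometric form of \cite{LV}. Recovering monodromy from Frobenius by purity is a familiar device, see \cite{TY}. The twisting in Section \ref{ss:comm} is Scheunert's \cite{Sch}.

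\section{The automorphic sheaf}

\subsection{Group-theoretic data}
\subsubsection{Roots}
Let $G$ be the simply-connected Chevalley group dual to $\hatG$, with split maximal torus $T$ and Borel subgroup $B\supset T$. The longest element of the Weyl group is $-1$, so all representations of $\hatG$ are self-dual. Let $\alpha_1,\ldots,\alpha_r$ be the simple roots and $\gamma$ the highest root, and put $\alpha_0^\vee=-\gamma^\vee$. Let $\delta$ and $\delta^\vee$ be the half sums of the positive roots and of the positive coroots. We also view $\delta$ as a cocharacter of $\hatG$.

The highest weight of $\Vq$ is $\gamma^\vee$, and $\langle\delta,\gamma^\vee\rangle=d/2$ equals $17$, $29$ or $3$. This number is odd. Hence the character $\chi=\delta|_A$ of $A:=T[2]$ satisfies
\begin{equation}\label{parity}
\chi(\alpha_i^\vee(-1))=-1\qquad\textup{for }i=0,1,\ldots,r.
\end{equation}
The conditions with $i\geq1$ determine $\chi$, because $G$ is simply-connected.

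\subsubsection{An involution}
Let $\varphi:\PGL_2\to G^{\ad}$ be a principal homomorphism over $\QQ$ which restricts to $\delta^\vee$ on the diagonal torus. It is defined over $\ZZ[1/2N_0]$ for some $N_0\geq1$. The automorphism $\theta=\varphi\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of $G$ inverts the regular cocharacter $\delta^\vee$. It therefore acts on $T$ by inversion, and carries $B$ to the opposite Borel subgroup. Diagonalizing the matrix, we find that $\theta=\lambda(-1)$ for a conjugate $\lambda$ of $\delta^\vee$ defined over $\ZZ[1/2N_0]$.

From now on the base field $k$ is $\QQ$, or $\FF_p$ with $p\nmid2\ell N_0$.

\subsection{The moduli stack}
\subsubsection{A group scheme}
Let $C$ be a projective line with coordinate $z$. Put $s=(1+z)/(1-z)$ and $t=s^2$. Then $t:C\to\PP^1$ is the quotient by $z\mapsto z^{-1}$. It is branched over $0$ and $\infty$, and its fiber over $1$ is $\{z=0,\infty\}$. Let $\calG$ be the group scheme over $\PP^1$ whose local sections are the $G$-valued functions $g$ of $z$ with
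\[
g(z^{-1})=\theta(g(z)),\qquad g(0)\in B.
\]
It is a smooth affine Bruhat--Tits group scheme, see \cite[Introduction, Examples (2) and (3)]{He}.

Conjugation by $\lambda(s)$ identifies $\calG|_X$ with $G\times X$. At $t=0$ and $t=\infty$ it identifies the positive loop groups of $\calG$ with the parahoric subgroups $\bP_0$ and $\bP_\infty$ attached to the points $\pm\lambda/2$ of the building. Their reductive quotient $G^\theta$ has the roots of even height, so it is not a torus. Thus each of them {\em strictly} contains an Iwahori subgroup defined over $k$. At $t=1$ we use $z$ as local parameter. There the positive loop group is the standard Iwahori subgroup $\bI\subset G(\!(z)\!)$.

Let $\Bun$ be the stack of $\calG$-torsors on $\PP^1$. It is algebraic, smooth and locally of finite type \cite[Proposition 1]{He}. The affine flag variety $\Fl=G(\!(z)\!)/\bI$ classifies torsors trivialized away from $t=1$. The forgetful map $\Fl\to\Bun$ is surjective on $\kbar$-points \cite[Theorem 1]{He}. It is invariant under the group
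\[
\Gamma=G[z,z^{-1}]^\Theta,\qquad(\Theta g)(z)=\theta(g(z^{-1})),
\]
which changes the trivialization. The stabilizers in $\Gamma$ are the automorphism groups of the torsors.

\begin{lemma}\label{l:open}
The trivial torsor $u:\Spec k\to\Bun$ is an \'etale morphism, and $\Aut(u)=A$. Hence its image is an open substack $j:U=\BB A\hookrightarrow\Bun$.
\end{lemma}
\begin{proof}
A global section of $\calG$ is a constant in $B\cap\theta(B)=T$ which is fixed by $\theta$. So $\Aut(u)=T[2]$. Now consider the sheaf of $\Lie G$-valued functions on $C$ with value in $\Lie B$ at $0$ and in $\Lie\theta(B)$ at $\infty$. By the root decomposition it is a sum of copies of $\calO$ and $\calO(-1)$. The bundle $\Lie\calG$ is a summand of its direct image, so $\upH^1(\PP^1,\Lie\calG)=0$. Therefore $u$ is smooth, of relative dimension $\dim A=0$.
\end{proof}

\subsubsection{Lines}
For $0\leq i\leq r$ let $\bQ_i\supset\bI$ be the parahoric subgroup attached to the $i$-th affine simple root. Replacing $\bI$ by $\bQ_i$ gives a stack $\Bun_i$ and a $\PP^1$-fibration
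\[
q_i:\Bun\to\Bun_i.
\]
The fiber through $u$ is $\LL_i=\bQ_i/\bI\subset\Fl$. The map $\LL_i\to\Bun$ is smooth, being a base change of $q_i\circ u$.

\subsection{Sheaves}
We write $D(-)$ for the derived category of $\Ql$-complexes which are bounded and constructible on open substacks of finite type. Functors are derived. Call $\calK\in D(\Bun)$ a {\em Steinberg complex} if $q_{i,*}\calK=0$ for $0\leq i\leq r$. Steinberg complexes are stable under cones and, as the $q_i$ are proper, under Verdier duality.

Let $\calL$ be the rank one local system on $U=\BB A$ given by $\chi$, and put $\calF=j_!\calL$.

\begin{theorem}\label{th:clean}
\begin{enumerate}
\item The sheaf $\calF$ is a Steinberg complex, and $j_!\calL\to j_*\calL$ is an isomorphism.
\item Let $\calK$ be a Steinberg complex on $\Bun_{\kbar}$. Suppose that its pullback to each $\LL_i$ is a direct sum of shifts of simple perverse sheaves. Then $\calK$ vanishes outside $U$, and $A$ acts on $u^*\calK$ through $\chi$.
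\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:clean}}
In this subsection we work over $\kbar$.

\begin{lemma}\label{l:line}
The preimage of $U$ in $\LL_i$ is isomorphic to $\Gm$. A character $\psi$ of $A$ gives on it the constant sheaf if $\psi(\alpha_i^\vee(-1))=1$, and the nontrivial quadratic Kummer sheaf otherwise.
\end{lemma}
\begin{proof}
Let $G_i\cong\SL_2$ be the subgroup of $G[z,z^{-1}]$ attached to the $i$-th affine simple root. It is generated by the root groups $x_{\pm\alpha_i}(a)$ if $i\geq1$, and by $x_{-\gamma}(az)$ and $x_\gamma(az^{-1})$ if $i=0$. Its flag variety is $\LL_i$. The involution $\Theta$ exchanges the two root groups, so it induces a nontrivial involution of $G_i$. The fixed group $K_i=G_i\cap\Gamma$ is therefore a maximal torus of $G_i$.

The torus $K_i$ has two fixed points on $\LL_i$. They have infinite automorphism groups, so they do not lie over $U$. Their complement is thus the orbit $K_i/\alpha_i^\vee(\mu_2)\cong\Gm$ of the base point, and it lies over $U$. On this orbit, the $A$-torsor of isomorphisms with $u$ is induced from the squaring map $K_i\to K_i/\alpha_i^\vee(\mu_2)$ along $\alpha_i^\vee:\mu_2\to A$.
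\end{proof}

\begin{lemma}\label{l:support}
A Steinberg complex which vanishes on $U$ is zero.
\end{lemma}
\begin{proof}
Let $\calK\neq0$ be a Steinberg complex. Among the points of the topological space $|\Bun|$ at which $\calK$ has nonzero stalk, choose a point $\eta$ which is maximal under generization. Let $Z$ be its closure.

Consider a geometric fiber of $q_i$ over $q_i(\eta)$. The restriction of $\calK$ to this projective line is nonzero and has no cohomology. It cannot have finite support, so its generic stalk is nonzero. By maximality, the generic point of the line maps to $\eta$. Thus $\eta$ is dense in $q_i^{-1}(q_i(\eta))$. As $q_i$ is an open map, $Z$ is the preimage of the closure of $q_i(\eta)$. In particular $Z$ is a union of fibers of $q_i$, for every $i$.

The preimage of $Z$ in $G(\kbar(\!(z)\!))$ is therefore stable under right multiplication by all the $\bQ_i(\kbar)$. It is nonempty, and these subgroups generate $G(\kbar(\!(z)\!))$. Hence $Z$ contains $u$. Since $U$ is open, $\eta$ lies in $U$, and $\calK|_U\neq0$.
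\end{proof}

\subsubsection{Proof of (1)}
A geometric fiber of $q_i$ either misses $U$ or is a base change of $\LL_i$. In the second case, by Lemma \ref{l:line} and \eqref{parity}, $\calF$ restricts to a nontrivial Kummer sheaf extended by zero, which has no cohomology. So $\calF$ is Steinberg, and so is its Verdier dual $j_*\calL$. The cone of $j_!\calL\to j_*\calL$ is then zero by Lemma \ref{l:support}.

\subsubsection{Proof of (2)}
The complex $j^*\calK$ is a direct sum of shifts of characters $\psi$ of $A$. Suppose one of them has $\psi(\alpha_i^\vee(-1))=1$. By Lemma \ref{l:line}, some simple summand of $\calK|_{\LL_i}$ is constant and nonzero on $\Gm$, and hence is a shifted constant sheaf on $\LL_i$. This contradicts $\upH^*(\LL_i,\calK)=0$. So every $\psi$ equals $\chi$, and $j_!j^*\calK$ is a sum of shifts of $\calF$. The cone of $j_!j^*\calK\to\calK$ is again zero by Lemma \ref{l:support}.\qed

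\section{Construction of the motives}

\subsection{Geometric Hecke operators}\label{ss:Hecke}
We recall the standard formalism. Let $\Gr$ be the affine Grassmannian of $G$. All its Schubert varieties have even dimension. The geometric Satake equivalence is a tensor functor $V\mapsto\IC_V$ from $\Rep(\hatG)=\Rep(\hatG,\Ql)$ to equivariant perverse sheaves on $\Gr$. It sends the irreducible representation of highest weight $\mu$ to the intersection complex of $\Gr_{\leq\mu}$, Tate twisted to have weight zero. See \cite{MV}, and \cite[Section 5.5]{Zhu} for base fields which are not algebraically closed.

Let $\Hk$ classify a point $x\in X$, two torsors $\calP,\calP'\in\Bun$ and an isomorphism between them away from $x$. Define $\hl:\Hk\to\Bun$ by $\calP$, and $\hr:\Hk\to\Bun\times X$ by $(\calP',x)$. Locally in the smooth topology, both $\hr$ and $(\hl,x)$ are products with fiber $\Gr$. The sheaf $\IC_V$ spreads out to $\Hk$, and one sets
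\[
\TT_V\calK=\hr_*(\hl^*\calK\otimes\IC_V)\in D(\Bun\times X).
\]
For a parameter scheme $S$, the same formula gives $D(S)$-linear functors $D(\Bun\times S)\to D(\Bun\times S\times X)$. They have the following properties \cite[Proposition 2.8]{GDJ}.
\begin{itemize}
\item[(a)] The restriction of $\TT_W\TT_V\calK$ to the diagonal of $X^2$ is isomorphic to $\TT_{V\otimes W}\calK$, compatibly with associativity and units.
\item[(b)] After the two factors of $X^2$ are exchanged, there is an isomorphism $\TT_W\TT_V\calK\cong\TT_V\TT_W\calK$. On the diagonal it is induced by the symmetry $c_{V,W}:V\otimes W\to W\otimes V$.
\end{itemize}

\subsection{The eigenvalue}
The base change of $\hr$ along $u\times\id$ is the projection $\pi:\Gr\times X\to X$. Define
\begin{equation}\label{defE}
\calE(V)=(u\times\id)^*\TT_V\calF=\pi_*(\hl^*\calF\otimes\IC_V)\in D(X).
\end{equation}

\begin{theorem}\label{th:eigen}
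\begin{enumerate}
\item There are natural isomorphisms $\TT_V\calF\cong\calF\boxtimes\calE(V)$.
\item The functor $\calE:\Rep(\hatG)\to(D(X),\otimes)$ is monoidal. Moreover $\calE(c_{V,W})=\flip\circ R_{V,W}$, where $R_{V,W}$ is the restriction to the diagonal of an automorphism of $\calE(V)\boxtimes\calE(W)$ on $X^2$.
\item The cohomology sheaves $\bH^n\calE(V)$ are lisse. If $k=\FF_p$, then $\bH^0\calE(V)$ is pure of weight zero.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may take $V$ irreducible. Fix $x\in X(\kbar)$, and let $\calK$ be the restriction of $\TT_V\calF$ to $\Bun\times\{x\}$. A modification at $x$ does not change a torsor near $t=1$. So $\Hk$ is the base change of the Hecke stack of $\Bun_i$ along $q_i$, through either projection. By proper base change $\TT_V$ commutes with $q_{i,*}$, and $\calK$ is Steinberg.

Locally in the smooth topology, $\hl^*\calF\otimes\IC_V$ is the external product of $\calF$ and $\IC_V$. By Theorem \ref{th:clean}(1) it is therefore, up to shift and Tate twist, the intermediate extension of a rank one local system of order at most two. This remains so over $x$, and after the smooth base change $\LL_i\to\Bun$ of $\hr$. Since $\hr$ is proper on the support, the decomposition theorem \cite[5.3.8, 5.4.5, 6.2.5]{BBD} shows that $\calK|_{\LL_i}$ is a sum of shifts of simple perverse sheaves.

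Now Theorem \ref{th:clean}(2) applies for every $x$. Hence $\TT_V\calF$ is the extension by zero of a $\chi$-isotypic complex on $\BB A\times X$, which is the assertion.

(2) The functor $\calF\boxtimes(-):D(S)\to D(\Bun\times S)$ is fully faithful. By (1) and linearity, $\TT_W\TT_V\calF\cong\calF\boxtimes\calE(V)\boxtimes\calE(W)$, and likewise for three factors. So (a) gives the monoidal structure and (b) gives $R_{V,W}$.

(3) The specialization map from the stalk of $\calE(V)$ at a closed point to its generic stalk is a morphism of monoidal functors of $V$. Such a morphism is invertible, because $\Rep(\hatG)$ is rigid. Hence the cohomology sheaves are lisse. If $k=\FF_p$, then $\hl^*\calF\otimes\IC_V$ is pure of weight zero on $\Gr\times X$, by the description in (1) and because $u$ is \'etale. Its proper direct image is pure, and so is the lisse sheaf $\bH^0\calE(V)$ \cite[6.2.5, 6.2.6]{WeilII}.
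\end{proof}

In Section \ref{s:mono} we shall see that $\calE(V)$ lies in degree zero and that $R_{V,W}=\id$.

\subsection{Description of the motives}
The support $\Gr_{\leq\gamma^\vee}$ of $\IC_{\Vq}$ is the union of the base point and the smooth orbit $\Gr_{\gamma^\vee}$ of dimension $d$. Let $Y\subset\Gr_{\gamma^\vee}\times X$ be the open subscheme $\hl^{-1}(U)$. Let $\tilY\to Y$ be the \'etale double covering classified by $Y\to\BB A\xrightarrow{\chi}\BB\mu_2$.

The definitions of $\calG$ and $\Bun$, and Lemma \ref{l:open}, are valid over $\ZZ[1/2N_0]$. So the smooth quasi-projective morphism $g:\tilY\to X$ is defined over that ring. Over $\ZZ[1/2\ell N_0]$ put
\[
\calV=(\bR^dg_!\Ql)^-(d/2).
\]

\begin{prop}\label{p:int}
For each base field $k$ we have $\calV|_{X_k}\cong\bH^0\calE(\Vq)$. The sheaf $\calV$ is lisse on $X_{\Z}$ for some multiple $N$ of $N_0$.
\end{prop}
\begin{proof}
The stalk of $\IC_{\Vq}$ at the base point lies in negative degrees, and these are even by parity vanishing \cite[Appendix]{Ga}. It thus vanishes in degrees $-1$ and $0$, so deleting the base point does not change $\bH^0$ of \eqref{defE}. The first claim follows by proper base change.

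In particular $\calV$ is lisse on $X_\QQ$. After inverting finitely many primes, the locus where $\calV$ is not lisse is contained in a horizontal divisor. By purity of the branch locus, the restriction of $\calV$ to the complement extends to a lisse sheaf $\calV'$. The kernel and cokernel of $\calV\to\calV'$ are constructible and vanish over $\QQ$. They vanish after finitely many more primes are inverted.
\end{proof}

We fix such an $N$, and from now on assume $p\nmid2\ell N$.

\begin{prop}\label{p:motivic}
For $x\in X(\QQ)$, the $\GQ$-module $\calV_x$ has the form of the right side of \eqref{motive}.
\end{prop}
\begin{proof}
By equivariant resolution of singularities, $\tilY_x$ has a $\mu_2$-equivariant smooth projective compactification $\Ybar$ whose boundary $D$ has normal crossings. Let $D'$ be the normalization of $D$. Consider the exact sequence of cohomology groups over $\Qbar$
\[
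\upH^{d-1}(D)^-\to\upH^d_c(\tilY_x)^-\to\upH^d(\Ybar)^-\to\upH^d(D)^-,
\]
and the weights of Frobenius at a large prime. The first term has weights less than $d$, and so has the kernel of $\upH^d(D)\to\upH^d(D')$. The third term is pure of weight $d$. The second term is $\calV_x(-d/2)$, which is pure of weight $d$ by Proposition \ref{p:int} and Theorem \ref{th:eigen}(3). It therefore maps isomorphically onto the kernel of $\upH^d(\Ybar)^-\to\upH^d(D')^-$.
\end{proof}

In the language of Section \ref{sss:conv}, $\calV_x$ is the realization of the motive $\ker(h^d(\Ybar)\to h^d(D'))^-(d/2)$.

\section{Local and global monodromy}\label{s:mono}

\subsection{Nearby cycles}
Let $F=k(t)$, and let $F_y$ be its completion at $y\in\{0,1,\infty\}$. Let $\bI_y$ be an Iwahori subgroup over $k$ inside the level group at $y$, so that $\bI_1=\bI$. Let $\Bun^y\to\Bun$ be the stack obtained by reducing the level at $y$ to $\bI_y$, and let $\calF^y$ be the pullback of $\calF$. By base change we still have $\TT_V\calF^y\cong\calF^y\boxtimes\calE(V)$. Through modifications at $y$, the $\bI_y$-equivariant complexes on the affine flag variety act on $D(\Bun^y)$. We denote this convolution by $*$.

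\subsubsection{Central sheaves}\label{sss:central}
The Beilinson--Drinfeld Grassmannian with level $\bI_y$ degenerates $\Gr$ to the affine flag variety at $y$. Let $Z(V)$ be the nearby cycles of $\IC_V$ in this family. Gaitsgory \cite[Theorems 1 and 2, Proposition 7]{Ga} proves that $Z(V)$ is an $\bI_y$-equivariant perverse sheaf, on which the inertia group acts tamely and unipotently. Over a finite field, its trace function is Bernstein's central element $\zeta_V$ of the Iwahori--Hecke algebra.

\subsubsection{Iwahori--Hecke algebras}\label{sss:IH}
Identify $\Qlbar$ with $\CC$. Let $E=\FF_q(\!(\varpi)\!)$ be a local field, and let $\calH$ be the Iwahori--Hecke algebra of $G(E)$. We use the following classical facts.
\begin{enumerate}
\item The $\zeta_V$ span the center of $\calH$, and $\calH$ is a finite module over it. On the unramified principal series with Satake parameter $\sigma$, the element $\zeta_V$ acts by $\Tr(\sigma,V)$ (Bernstein, see \cite{Lu}).
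\item Taking Iwahori invariants is an equivalence from smooth representations generated by these invariants to $\calH$-modules. Each irreducible one lies in an unramified principal series, whose constituents depend only on the conjugacy class of $\sigma$ \cite{Bo}.
\item The principal series $C^\infty(G(E)/B(E))$ has parameter $\delta(q)$. One of its constituents is the Steinberg representation. The corresponding $\calH$-module is the line killed by the characteristic functions of all parahoric subgroups strictly containing the Iwahori subgroup \cite{Bo}.
\item The only unitarizable constituents of $C^\infty(G(E)/B(E))$ are the trivial and the Steinberg representations (Casselman \cite{Ca}; see also \cite[XI.4]{BW}).
\end{enumerate}

\begin{lemma}\label{l:near}
There is a $\Gal(F_y^s/F_y)$-equivariant isomorphism
\[
\calF^y*Z(V)\cong\calF^y\otimes\calE(V)|_{\Spec F_y^s}.
\]
\end{lemma}
\begin{proof}
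We follow \cite[Section 4.3]{HNY}. Extend the Hecke stack of $\Bun^y$ over $X\cup\{y\}$, by asking for an isomorphism of torsors with level structure away from $x$. Its fiber over $y$ is the correspondence which defines $*$. Locally in the smooth topology, $(\hl,x)$ is a base change of the family in Section \ref{sss:central}. Nearby cycles commute with smooth pullback, and with external product by a complex on a $k$-scheme. So the nearby cycles of $\hl^*\calF^y\otimes\IC_V$ are $\hl^*\calF^y\otimes Z(V)$. They also commute with $\hr_*$, since $\hr$ is ind-proper. Thus $\calF^y*Z(V)$ is the complex of nearby cycles of $\calF^y\boxtimes\calE(V)$, which is the right side.
\end{proof}

Suppose $k=\FF_p$, and let $\Phi_y\in\Gal(F^s_y/F_y)$ lift the geometric Frobenius. Let $f$ be the trace function of $\calF^y$ over $\FF_{p^n}$. It takes the value $1$ at the trivial torsor. Lemma \ref{l:near} gives
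\begin{equation}\label{trace}
f*\zeta_V=\Tr(\Phi_y^n,\calE(V))\cdot f,
\end{equation}
where the Hecke algebra acts at $y$.

\subsection{Local monodromy}

\begin{prop}\label{p:unip}
Each $\calE(V)$ is a local system in degree zero. Its monodromy at $0$, $1$ and $\infty$ is tame and unipotent.
\end{prop}
\begin{proof}
Take $y=1$ and work over $\kbar$. The composition factors of $Z(V)$ are intersection complexes $\IC_w$ of Schubert varieties, with $w$ in the affine Weyl group. If $w\neq1$, then $\IC_w$ is equivariant under some $\bQ_i$. Convolution with it then factors through $q_{i,*}$, so $\calF*\IC_w=0$. Since $\calF*\IC_1=\calF$, the complex $\calF*Z(V)$ is a successive extension of copies of $\calF$. Taking stalks at $u$ in Lemma \ref{l:near} proves the first claim. The second follows from the same lemma for each $y$, and from Section \ref{sss:central}.
\end{proof}

In particular $\calE(\Vq)=\calV|_{X_k}$. Let $e_y$ denote the logarithm of the action of a generator of tame inertia at $y$.

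\subsubsection{Specialization}\label{sss:spec}
By Abhyankar's lemma, finite \'etale coverings of $X_{\Z}$ are tame along the three sections at infinity. Grothendieck's specialization theorem \cite[Expos\'e XIII, Sections 2 and 5]{SGA1} then gives the following. For a lisse sheaf on $X_{\Z}$, the image of the fundamental group of a geometric fiber, and the images of its three inertia groups, are independent of the fiber up to conjugacy.

\subsubsection{Regular nilpotent elements}\label{sss:reg}
A regular nilpotent element of $\hatg=\Lie\hatG$ lies in an $\mathfrak{sl}_2$-triple whose semisimple element is conjugate to $2\delta$. Its Jordan blocks on $\Vq$ have pairwise distinct sizes:
\begin{center}
\begin{tabular}{|c|l|}
\hline
Type of $\hatG$ & Sizes of the blocks\\ \hline
$G_2$ & $7$\\ \hline
$E_7$ & $3,11,15,19,23,27,35$\\ \hline
$E_8$ & $3,15,23,27,35,39,47,59$\\ \hline
\end{tabular}
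\end{center}
Conversely, a nilpotent element with a block of size $d+1$ on $\Vq$ is regular. Indeed, the dominant semisimple element $h$ of its triple takes values at most $2$ on the simple roots of $\hatG$, all of which occur in $\gamma^\vee$. So $\langle h,\gamma^\vee\rangle\geq d$ forces $h=2\delta$.

A regular nilpotent element lies in the Lie algebra of a unique Borel subgroup. As $\hatG$ is adjoint, its centralizer lies in the unipotent radical of that subgroup.

\begin{prop}\label{p:mono1}
The local system $\calE(\Vq)$ is geometrically semisimple. The operator $e_1$ has on it the Jordan type of a regular nilpotent element on $\Vq$.
\end{prop}
\begin{proof}
By Section \ref{sss:spec} applied to $\calV$, we may assume $k=\FF_p$. Semisimplicity then follows from purity \cite[3.4.1(iii)]{WeilII}.

Since $q_{i,*}\calF=0$, the function $f$ over $\FF_{p^n}$ is killed by the characteristic function of each $\bQ_i(\FF_{p^n})$. By Section \ref{sss:IH}(1) and (3), $\zeta_V$ acts on $f$ at $y=1$ by $\Tr(\delta(p^n),V)$. Comparing with \eqref{trace} for all $n$, we see that $\Phi_1$ has the same eigenvalues on $\calE(\Vq)$ as $\delta(p)$ has on $\Vq$.

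For a local system which is pure of weight zero, the $m$-th graded piece of the monodromy filtration is pure of weight $m$ \cite[1.8.4]{WeilII}. For $e_1$, its dimension is therefore the multiplicity of the eigenvalue $m$ of $2\delta$ on $\Vq$. These dimensions determine the Jordan type.
\end{proof}

\subsection{The $\hatG$-local system}\label{ss:comm}
To apply Tannaka duality we must check the commutativity constraint. For the general framework see the appendix of \cite{JY}; here a direct argument suffices.

\begin{prop}\label{p:symm}
We have $R_{V,W}=\id$ for all $V$ and $W$. Thus $\calE$ is a tensor functor.
\end{prop}
\begin{proof}
Extend coefficients to $\Qlbar$. Let $\omega(V)$ be the stalk of $\calE(V)$ at a geometric point, and let $\Pi=\pi_1(X_{\kbar})$. By Theorem \ref{th:eigen}(2), $R_{V,W}$ commutes with the action of $\Pi\times\Pi$ on $\omega(V)\otimes\omega(W)$. It is natural in $V$ and $W$, and the axioms for $c$ give
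\begin{equation}\label{hex}
R_{V,W\otimes W'}=R^{13}_{V,W'}R^{12}_{V,W},\qquad R^{21}_{W,V}R_{V,W}=\id.
\end{equation}

By Proposition \ref{p:mono1}, $\omega(\Vq)$ is a direct sum of irreducible $\Pi$-modules $M_a$, on which $e_1$ has pairwise distinct Jordan types. So for $a\neq b$, the module $M_a$ is isomorphic neither to $M_b$ nor to its dual.

Let $\Sigma$ be the group of monoidal automorphisms of $\omega$ which commute with $\Pi$. Every irreducible representation of $\hatG$ is a summand of a tensor power of $\Vq$, so $\Sigma$ acts faithfully on $\omega(\Vq)$. It acts on $M_a$ by a character $\psi_a$. It preserves the perfect pairing given by the self-duality of $\Vq$, and this pairs $M_a$ with itself. Hence $\psi_a^2=1$. Thus $\Sigma$ is a finite elementary abelian $2$-group, and the $\psi_a$ generate its dual $\Sigma^\vee$.

By Schur's lemma, $R_{\Vq,W}$ acts on $M_a\otimes\omega(W)$ as $\id\otimes r_a(W)$. The identities \eqref{hex} say that $r_a\in\Sigma$ and that $\psi_b(r_a)=\psi_a(r_b)$. The signs $\psi_b(r_a)$ therefore respect the relations among the generators of $\Sigma^\vee$ in each variable. They define a symmetric bicharacter $\beta:\Sigma^\vee\times\Sigma^\vee\to\{\pm1\}$. By \eqref{hex} and naturality, every $R_{V,W}$ acts on the product of eigenspaces $\omega(V)_\psi\otimes\omega(W)_{\psi'}$ by $\beta(\psi,\psi')$. So it is enough to prove that $\Sigma=1$.

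The composite of coevaluation, symmetry and evaluation for $\Vq$ is the scalar $\dim\Vq$. Applying $\omega$ gives
\[
\dim\Vq=\sum_a\beta(\psi_a,\psi_a)\dim M_a.
\]
As $\dim\omega(\Vq)=\dim\Vq$, all the signs are $+1$, and $\beta$ is alternating. We can therefore write $\beta(\psi,\psi')=b(\psi,\psi')b(\psi',\psi)$ for a bicharacter $b$: take the upper triangular part of $\beta$ in a basis.

Multiply the monoidal structure of $\omega$ by $b(\psi,\psi')$ on $\omega(V)_\psi\otimes\omega(W)_{\psi'}$. The result is a symmetric fiber functor, on which $\Pi\times\Sigma$ still acts by tensor automorphisms. Over $\Qlbar$ it is isomorphic to the forgetful functor. So $\Sigma$ embeds in $\hatG$, where it centralizes $e_1$. By Proposition \ref{p:mono1} and Section \ref{sss:reg}, $e_1$ is regular and its centralizer is unipotent. Hence the finite group $\Sigma$ is trivial.
\end{proof}

\subsubsection{The monodromy representation}\label{sss:rho}
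Return to $\Ql$-coefficients. The group $\pi_1(X_k)$ acts continuously on the fiber functor $\omega$. The tensor automorphisms of $\omega$ form an inner form of $\hatG$ over $\Ql$, whose Lie algebra contains the regular nilpotent element $e_1$. The Borel subgroup determined by $e_1$ is defined over $\Ql$, so this inner form is split. We obtain
\[
\rho_k:\pi_1(X_k)\to\hatG(\Ql),
\]
whose composite with any $V\in\Rep(\hatG)$ is the monodromy of $\calE(V)$.

\subsection{Global geometric monodromy}
In this subsection $k=\FF_p$.

\begin{prop}\label{p:monoinf}
The nilpotent element $e_\infty\in\hatg$ is not regular.
\end{prop}
\begin{proof}
Suppose it is. After conjugation over $\Qlbar$, it is a sum of simple root vectors. Both $\rho_k(\Phi_\infty)$ and $\delta(p)^{-1}$ multiply it by $p^{-1}$, so they differ by an element of the unipotent radical of the standard Borel subgroup. They then have the same trace in every $V$. As $V$ is self-dual, \eqref{trace} for $y=\infty$ and $n=1$ becomes
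\begin{equation}\label{trivchar}
f*\zeta_V=\Tr(\delta(p),V)\cdot f\qquad\textup{for all }V.
\end{equation}

Pull $f$ back to a function on $G(F)\backslash G(\AA_F)$. It is bounded, and this space has finite volume. So the smooth representation $\tau$ of $G(F_\infty)$ generated by $f$ has an invariant inner product. Its Iwahori invariants $f*\calH$ have finite dimension, by \eqref{trivchar} and Section \ref{sss:IH}(1). By Section \ref{sss:IH}(2) and (3), $\tau$ is then a finite direct sum of unitarizable constituents of $C^\infty(G(F_\infty)/B(F_\infty))$. By Casselman's theorem, each summand is trivial or Steinberg.

The generator $f$ is fixed by $\bP_\infty(k)$, which strictly contains $\bI_\infty(k)$. The Steinberg representation has no such vector, so all the summands are trivial. Thus $f$ is invariant under $G(F_\infty)$, and it is constant by strong approximation. This is impossible, because $f$ is nonzero and is killed by the characteristic function of $\bQ_0(k)$ at the place $1$.
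\end{proof}

\begin{theorem}\label{th:dense}
For $k=\FF_p$, the group $\rho_k(\pi_1(X_{\kbar}))$ is Zariski dense in $\hatG$.
\end{theorem}
\begin{proof}
Let $\mathfrak{h}$ be the Lie algebra of the Zariski closure. By Proposition \ref{p:mono1} the closure is reductive and $\mathfrak{h}$ contains a regular nilpotent element. So $\mathfrak{h}$ contains a principal $\mathfrak{sl}_2$. In types $E_7$, $E_8$ and $G_2$, a reductive subalgebra containing a principal $\mathfrak{sl}_2$ is either that $\mathfrak{sl}_2$ or all of $\hatg$ (Dynkin \cite{Dy}; see \cite[page 1500]{FG}).

In the first case all nonzero nilpotent elements of $\mathfrak{h}$ are regular, so $e_\infty=0$ by Proposition \ref{p:monoinf}. By Proposition \ref{p:unip}, the local system then extends to a tame one on $\PP^1-\{0,1\}\cong\Gm$. Its geometric monodromy is abelian, which contradicts $\mathfrak{h}\cong\mathfrak{sl}_2$.
\end{proof}

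\subsection{Image of Galois representations}
We now prove Main Theorem \ref{th:main}. The composite of $\rho_\QQ$ with the faithful representation $\Vq$ is the monodromy of $\calV|_{X_\QQ}$. By Proposition \ref{p:int}, $\rho_\QQ$ therefore factors through the quotient $\pi_1(X_{\Z})$ of $\pi_1(X_\QQ)$. This defines $\rho$, and $\calV$ is the local system attached to $\rho$ and $\Vq$.

\subsubsection{Proof of (1) and (2)}
By Theorem \ref{th:dense}, the algebraic monodromy group of $\calV$ on $X_{\overline{\FF}_p}$ has dimension $\dim\hatG$. By Section \ref{sss:spec} the same holds on every geometric fiber. Since $\hatG$ is connected, this proves (1). Part (2) is Proposition \ref{p:motivic}.

\subsubsection{Proof of (3)}
We use Hilbert's irreducibility theorem in the form of \cite[Section 10.6]{SerreMW}. For any continuous homomorphism $\pi_1(X_\QQ)\to\GL_m(\Ql)$, there is a point $x\in X(\QQ)$ whose specialization has the same image.

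Suppose $x_1,\ldots,x_n$ have been chosen, where $n\geq0$. Inflate the $\rho_{x_i}$ along $\pi_1(X_\QQ)\to\GQ$, and apply the theorem to
\[
\rho_\QQ\times\rho_{x_1}\times\cdots\times\rho_{x_n}.
\]
We get a point $x_{n+1}$ such that the image of $\rho_{x_{n+1}}\times\rho_{x_1}\times\cdots\times\rho_{x_n}$ contains $\rho(\pi_1(X_{\Qbar}))\times\{1\}^n$. By (1), $\rho_{x_{n+1}}$ has Zariski dense image, even on the common kernel of $\rho_{x_1},\ldots,\rho_{x_n}$. In particular it is isomorphic to none of them. Induction on $n$ completes the proof.\qed

\end{document}
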